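\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Low}{Low}

\title{The Optimal Multitasking Capacity of Regular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When tasks share the units of a network, few of them may be able to run at once. Alon et al.\ measure this effect in a bipartite graph by the largest $\alpha(k)$ such that every matching of size $k$ contains an induced matching of size $\alpha(k)k$. We determine, up to absolute constant factors, the best possible $\alpha(k)$ in a $d$-regular graph with $n$ vertices on each side, for every $d$, all sufficiently large $n$, and every $k$. For $k\ge (n/d)\ln^3d$ the answer is $\sqrt{n/(kd)}/\ln(en/k)$, and at $k=n/d$ it is $(\ln\ln d)^2/\ln d$. This requires both stronger upper bounds and new constructions. We also show that the $d$-dimensional hypercube has capacity $\Omega(1/\sqrt d)$ for all $k$ simultaneously, and that the optimal capacity of networks of fixed depth $r$ has order $d^{-1+1/r}$.
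\end{abstract}

\section{Introduction}

A network that uses each of its units for many tasks is economical, but its tasks are liable to interfere. Feng et al.~\cite{Feng} proposed this tension as an explanation for the limits of human multitasking. In their model, inputs and outputs are the two sides of a bipartite graph $G=(A\cup B,E)$, and tasks are edges. A request to perform several tasks is a matching. Two tasks interfere if a third edge joins them, so the sets of tasks that can run together are the \emph{induced} matchings.

Alon et al.~\cite{ARS} introduced a worst-case measure for this model: the fraction of a request that can always be served.

\begin{definition}
For a matching $M$ in $G$, let $\ind(M)$ be the largest size of an induced matching of $G$ contained in $M$. The \emph{multitasking capacity} $\alpha_G(k)$ is the minimum of $\ind(M)/k$ over all matchings $M$ of size $k$.
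\end{definition}

The main theorem of~\cite{ARS} says that every $d$-regular graph with $|A|=|B|=n$ satisfies
\begin{equation}\label{eq:old}
\alpha_G(k)=\begin{cases}
O\big(n/(k\sqrt d)\big)& n/d^{1/4}\le k\le n,\\
O(k/n)& n/d^{1/3}\le k\le n/d^{1/4},\\
O\big(\sqrt{n/(kd)}\big)& n/d\le k\le n/d^{1/3}.
\end{cases}
\end{equation}
The same paper constructs $d$-regular graphs with $\alpha_G(n)=\Omega(1/\sqrt{d\ln d})$, and others with $\alpha_G(k)=\Omega(\ln d/d)$ for all $k$. A sequel~\cite{ACG} gives graphs of average degree $d$ with capacity $1/2-\eps$ for $k\le n/d^{1+O(1/\eps)}$. These results leave a gap that is polynomial in $d$ over most of the range $n/d\le k\le n$. We ask what the best capacity of a $d$-regular network is, as a function of $k$.

\subsection{Our results}

Throughout the paper we write
\[
x=\frac{kd}{n},\qquad L=\ln\frac{en}{k},\qquad D=2+x+\frac{L}{\ln(2+L/x)} .
\]
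Here $x$ is the average degree between two random $k$-sets. One may think of $D$ as the largest average degree between two $k$-sets in a random $d$-regular graph.

\paragraph{The optimal tradeoff:} Our main result answers the question for every $k$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $n_0(d)$ such that for all $n\ge n_0(d)$ and all $1\le k\le n$,
\[
\max_G\alpha_G(k)=\Theta\left(\frac{1}{L\sqrt D}+\frac{\ln D}{D}\right).
\]
The maximum is over $d$-regular bipartite graphs with $n$ vertices on each side, and the implied constants are absolute.
\end{theorem}

For large $d$, the formula specializes as follows.
\[
\begin{array}{l|l}
\text{size of the task set}&\text{order of the optimal capacity}\\ \hline
x\ge(\ln d\,\ln\ln d)^2&\sqrt{n/(kd)}\,/\ln(en/k)\\
\ln d\le x\le(\ln d\,\ln\ln d)^2&(\ln x)/x\\
k=n/d&(\ln\ln d)^2/\ln d\\
k=n/d^{1+\eps},\ \ \eps\in(0,1/2]\text{ fixed}&\eps\ln(1/\eps)
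\end{array}
\]
Thus \eqref{eq:old} is tight only for $k=\Theta(n)$. At $k=n/d^{1/4}$, for instance, it gives $d^{-1/4}$, whereas the truth is $d^{-3/8}/\ln d$. Moreover, the capacity already tends to zero for $k=n/d^{1+o(1)}$.

The upper bounds do not need $n$ to be very large.

\begin{theorem}\label{thm:upper}
Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side, and let $1\le k\le n$.
\begin{enumerate}
\item If $k\ge n/d$, then $\alpha_G(k)=O\big(\frac1{L\sqrt x}+\frac{\ln^2(2x)}{x}\big)$.
\item If $k\ge d$, then $\alpha_G(k)=O\big(\frac1{L\sqrt D}+\frac{\ln D}{D}\big)$.
\end{enumerate}
\end{theorem}

\paragraph{All sizes at once, and larger depth:} A $d$-regular network of depth $r$ has $r$ layers of $n$ vertices, with a $d$-regular bipartite graph between each two consecutive layers. A request is now a family of disjoint paths, each with one vertex in every layer. A subfamily is induced if no edge joins two of its paths, and $\alpha_G(k)$ is defined as before.

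\begin{theorem}\label{thm:cube}
For all $d\ge1$ and $r\ge2$ there is an explicit $d$-regular network $G$ of depth $r$ with $\alpha_G(k)\ge4^{-r}d^{-1+1/r}$ for every $k$. For $r=2$ it is the hypercube $Q_d$.
\end{theorem}

This matches the upper bound $\alpha_G(n)=O_r(d^{-1+1/r})$ of~\cite{ARS}. Hence, for large $d$, passing from depth $r$ to depth $r+1$ strictly lowers the optimal capacity, which answers a question asked there.

\paragraph{Methods and related work:} As in~\cite{ARS}, we choose a random matching and apply a first moment bound. The gain comes from the choice of distribution. We first reweight the vertices so that any two large sets are joined by many edges. Removing such holes by a density increment is an idea of Peng, R\"odl and Ruci\'nski~\cite{PRR}. Our second-derivative argument parallels the passage from hypercontractivity to maximal correlation in Ahlswede and G\'acs~\cite{AG}. We then count induced matchings in the manner of Kleitman and Winston~\cite{KW} and Alon and R\"odl~\cite{AR}. For small $k$ we favor outputs with unusually many neighbors in a random set of inputs; a similar device appears in Janzer and Sudakov~\cite{JS}.

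\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letters $c,C$ denote positive absolute constants. We use three properties of $D$:
\begin{itemize}
\item If $x\ge L$, then $D\asymp x$.
\item If $x\le L$, then $D\asymp1+L/\ln(2+L/x)\lesssim L$.
\item If $k\le n/d^2$, then $x\le\sqrt{k/n}$, and so $D\lesssim1$.
\end{itemize}
By the last property, Theorem~\ref{thm:upper}(2) gives the upper bound in Theorem~\ref{thm:main} whenever $n\ge d^3$.

We need three known results.

\begin{lemma}[\cite{ARS}]\label{lem:ARS}
A $d$-regular bipartite graph with $n$ vertices on each side has a perfect matching $M$ with $\ind(M)\lesssim n/\sqrt d$.
\end{lemma}

\begin{lemma}[\cite{AKS}]\label{lem:AKS}
A triangle-free graph with $m$ vertices and average degree at most $t$, where $t\ge2$, has an independent set of size at least $cm\ln t/t$.
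\end{lemma}

\begin{lemma}[\cite{McD}]\label{lem:McD}
Let $X$ be a function of $k$ independent variables that changes by at most $\lambda$ when one variable changes. Then $\Pr[|X-\E X|\ge t]\le2\exp(-2t^2/(k\lambda^2))$.
\end{lemma}

Let $\alpha_G(\le k)$ be the minimum of $\ind(M)/|M|$ over nonempty matchings of size at most $k$. A \emph{fractional matching} is a function $w:E\to[0,1]$ whose sum at each vertex is at most $1$. Put
\[
I_s(w)=\sum_I\prod_{ab\in I}w_{ab},
\]
where $I$ ranges over the induced matchings of size $s$. Note that an induced matching is determined by its vertex set.

\begin{lemma}\label{lem:sample}
Let $w$ be a fractional matching of total weight $m\in(0,k]$. If $I_s(w)\le1$ for an integer $s\ge1$, then $\alpha_G(\le k)\le32s/m$.
\end{lemma}

\begin{proof}
We may assume $s<m/32$. Put each edge $ab$ in a set $R$ independently with probability $w_{ab}/4$. Let $M$ consist of the edges of $R$ that meet no other edge of $R$, so $\E|M|\ge m/8$. Outcomes in which $R$ contains an induced matching of size $s$ contribute at most
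\[
\sum_I\Pr[I\subseteq R]\,(s+m/4)\le4^{-s}(s+m/4)\le 9m/128
\]
to this expectation. Hence some outcome has $|M|\ge m/32$ and $\ind(M)<s$. Take $\lceil m/32\rceil$ edges of this matching.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $G$ be bipartite with maximum degree at most $d$, and let $y\ge1$. If a set $U$ of at most $k$ vertices spans more than $y|U|$ edges, then $\alpha_G(\le k)\lesssim\sqrt{\ln(2d/y)/y}$.
\end{lemma}

\begin{proof}
Take a subgraph of $G[U]$ with minimum degree at least $y$. Let $A'$ be its larger side, and keep exactly $\lceil y\rceil$ edges at each vertex of $A'$. On the other side, vertices of degree below $\lceil y\rceil/2$ meet at most half of the kept edges. The remaining vertices fall into $J\lesssim\ln(2d/y)$ dyadic degree classes. So for some $\Delta\ge\lceil y\rceil$, the class $B'$ with degrees in $[\Delta/2,\Delta)$ meets at least $y|A'|/(2J)$ kept edges.

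Give these edges weight $1/\Delta$. The total weight $m$ satisfies $|B'|/2\le m\le|B'|$ and $|A'|/\Delta\le2Jm/y$. Hence
\[
I_s(w)\le\binom{|A'|}{s}\binom{|B'|}{s}\Delta^{-s}\le\left(\frac{4e^2Jm^2}{ys^2}\right)^s .
\]
Lemma~\ref{lem:sample} with $s=\lceil2em\sqrt{J/y}\rceil$ gives $\alpha_G(\le k)\lesssim\sqrt{J/y}+1/m$. Finally $|B'|\ge y/(2J)$, so $1/m\le4J/y$. This suffices, since the lemma is trivial if $J>y$.
\end{proof}

\section{Upper bounds on the multitasking capacity}

We derive Theorem~\ref{thm:upper} from the following statement.

\begin{proposition}\label{prop:piece}
There is an absolute constant $L_0\ge3$ with the following property. Let $L\ge L_0$, and let $G$ have $n$ vertices on each side, maximum degree at most $d$, and at least $nd/2$ edges. Then both parts of Theorem~\ref{thm:upper} hold for $\alpha_G(\le k)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
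If $L<L_0$, then $k\asymp n$ and $D\asymp x\asymp d$. In this case take any $k$ edges of the matching in Lemma~\ref{lem:ARS}.

Otherwise $k\le n/4$, and we collect vertex-disjoint matchings one at a time. While they have fewer than $k$ edges in total, delete the at most $2kd\le nd/2$ edges that touch them, and apply the proposition to what remains. We end with a union $M$ satisfying $k\le|M|<2k$. An induced matching of $G$ inside $M$ meets each piece in an induced matching of the corresponding subgraph. So $\ind(M)/|M|$ obeys the bound of the proposition. Take any $k$ edges of $M$.
\end{proof}

The rest of the section proves Proposition~\ref{prop:piece}. Let $V=A\cup B$ and $y=DL^3$. For $f:V\to[0,\infty)$, write $|f|=\sum_vf_v$ and $\ed(f)=\sum_{ab\in E}f_af_b$. We identify sets with their indicators.

If $\ed(U)>y|U|$ for some set with $|U|\le k$, then Lemma~\ref{lem:dense} gives $\alpha_G(\le k)\lesssim1/(L\sqrt D)$, and we are done. So assume that there is no such set. Averaging over $k$-subsets shows that $\ed(U)\le y|U|+2y|U|(|U|-1)/k$ for every $U$. By independent rounding,
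\begin{equation}\label{eq:sparse}
\ed(f)\le y|f|+2y|f|^2/k\qquad\text{for all }f:V\to[0,1].
\end{equation}
For $0<\kappa\le2n$, define the \emph{density at scale $\kappa$} by
\[
q(\kappa)=\max\{\ed(f):\ |f|=1,\ 0\le f\le1/\kappa\}.
\]
This function is nonincreasing, and
\begin{equation}\label{eq:q}
x/(8k)\le q(2n)\le q(k)\le3y/k .
\end{equation}

\subsection{Finding a well-mixed weighted subgraph}

We work with a probability distribution on $A$ and one on $B$, both denoted $\pi$, and ignore vertices of measure zero. We write $\pi(f)$ for the mean of $f$ and $\|f\|$ for its $L^2(\pi)$ norm. For $W:A\times B\to[0,1]$, let $Wg(a)=\sum_b\pi(b)W(a,b)g(b)$, and let $W^*$ be the adjoint operator.

\begin{definition}
An \emph{$(N,p,\eta)$-mixer} is a pair $(\pi,W)$ such that $W$ vanishes on non-edges, $\pi(v)\le1/N$ for all $v$, both $W\one$ and $W^*\one$ are at most $1000p$ everywhere, and
\[
\pi(f\cdot Wg)\ge p\big(\pi(f)\pi(g)-\eta\|f\|\|g\|\big)\qquad\text{for all }f,g\ge0 .
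\]
\end{definition}

We may always increase $\eta$, and we may decrease $p$ by rescaling $W$. A mixer exists wherever the density changes slowly with the scale.

\begin{lemma}\label{lem:mixer}
Let $K\ge2$ and $\ell>0$ be such that $\eta:=4000\ln(100K)/\ell\le1$. If $q(\kappa e^{-\ell})\le Kq(\kappa)$, then $G$ has a $(\kappa e^{-\ell}/25,\ q(\kappa)/80,\ \eta)$-mixer.
\end{lemma}

\begin{proof}
Let $\eps=\eta/4000$ and $h(t)=t(1+t)^{-\eps}$. For $t\ge0$ we have
\[
(1-\eps)h(t)\le th'(t)\le h(t),\qquad 0<h'(t)\le1,\qquad -th''(t)\le4\eps h'(t).
\]
Choose $f:V\to[0,e^\ell]$ with $|f|=\kappa$ so as to maximize $Z=\sum_{ab\in E}h(f_a)h(f_b)$. Using the maximizer for $q(\kappa)$, we see that $Z\ge\kappa^2q(\kappa)/2$. Edges with an endpoint of weight $e^\ell$ contribute at most
\[
e^{-\eps\ell}\ed(f)\le\kappa^2q(\kappa e^{-\ell})/(100K)\le Z/50 .
\]
So the edges inside $U=\{v:0<f_v<e^\ell\}$ contribute at least $0.98Z$.

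\emph{First-order conditions.} Put $\theta_v=h'(f_v)$ and $R_v=\sum_{u\sim v}h(f_u)$. The partial derivative $\theta_vR_v$ of $Z$ has a common value $\Lambda$ on $U$, and is at least $\Lambda$ where $f_v=e^\ell$. Thus $\Lambda\kappa\le\sum_vf_v\theta_vR_v\le2Z$.

Let $Y$ be the $(U\cap A)\times(U\cap B)$ matrix with entries $\theta_a\theta_b\sqrt{f_af_b}\,\one_{ab\in E}$. Let $\xi,\zeta$ be the restrictions of $\sqrt f$ to $U\cap A$ and $U\cap B$. Entrywise, $Y\zeta\le\Lambda\xi$ and $Y^T\xi\le\Lambda\zeta$. By the Schur test, the top singular value $\sigma$ of $Y$ is at most $\Lambda$. Also
\begin{equation}\label{eq:top}
0.45\Lambda\kappa\le0.9Z\le\xi^TY\zeta\le\sigma\kappa/2 .
\end{equation}
In particular, $\sigma\ge0.9\Lambda$ and $\Lambda\ge Z/\kappa$.

\emph{Second-order conditions.} Let $X=\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$, and let $z\in\mathbb R^U$ be orthogonal to $\sqrt f$. The perturbation $f_v+t\sqrt{f_v}z_v$ is feasible for small $|t|$, so the second derivative of $Z$ along it is nonpositive. This says that
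\[
z^TXz\le-\sum_{v\in U}f_vh''(f_v)R_vz_v^2\le4\eps\Lambda\sum_{v\in U}z_v^2 .
\]
Hence the second singular value of $Y$ is at most $4\eps\Lambda$. By Perron--Frobenius, $Y=\sigma\phi\psi^T+Y'$, where $\phi,\psi$ are nonnegative unit vectors and $Y'$ has operator norm at most $4\eps\Lambda$.

\emph{The mixer.} By \eqref{eq:top}, $\langle\phi,\xi\rangle\langle\psi,\zeta\rangle\ge0.4\kappa$. Each factor is at most $\sqrt\kappa$, so each is at least $0.4\sqrt\kappa$. Let $A'=\{a\in U\cap A:\phi_a\ge0.2\xi_a/\sqrt\kappa\}$, and let $f(A')$ be its total weight. By Cauchy--Schwarz, $\langle\phi,\xi\rangle\le0.2\sqrt\kappa+\sqrt{f(A')}$, so $f(A')\ge\kappa/25$. Define $B'$ in the same way.

Let $\pi$ be proportional to $f$ on $A'$ and on $B'$, and put $W(a,b)=\theta_a\theta_b\one_{ab\in E}$. Then $\pi(v)\le25e^\ell/\kappa$, and $W\one,W^*\one\le25\Lambda/\kappa$. For nonnegative $F$ on $A'$ and $g$ on $B'$,
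\[
\pi(F\cdot Wg)=\frac{(F\xi)^TY(g\zeta)}{f(A')f(B')}\ge\frac{0.04\sigma}{\kappa}\pi(F)\pi(g)-\frac{100\eps\Lambda}{\kappa}\|F\|\|g\| .
\]
So we have a mixer with $p=\Lambda/(40\kappa)\ge q(\kappa)/80$.
\end{proof}

For a mixer, a nonzero function $g\ge0$ on $B$, and $0<\tau<1$, let
\[
\Low_\tau(g)=\{a\in A:\ Wg(a)<\tau p\,\pi(g)\}.
\]
We use the same notation with the sides exchanged. Applying the mixing inequality to the indicator of this set gives
\begin{equation}\label{eq:low}
\pi(\Low_\tau(g))\,\pi(g)\le\eta^2/(1-\tau)^2\qquad\text{whenever }0\le g\le1 .
\end{equation}
The next lemma shows that, up to small errors, a small family covers all these sets.

\begin{lemma}\label{lem:net}
Given an $(N,p,\eta)$-mixer in $G$ and $0<\eps\le\eta^2\le1$, there is a family $\cH$ of subsets of $A$ with
\[
\ln|\cH|\lesssim\frac{y}{\eps^5p}\left(\frac1{pN}+\frac1k\right)
\]
and the following property. For each $g:B\to[0,1]$ with $\pi(g)\ge\eps$, some $H\in\cH$ satisfies $\pi(H)\le17\eta^2/\pi(g)$ and $\pi(\Low_{1/2}(g)\setminus H)\le\eps$.
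\end{lemma}

\begin{proof}
The fourth powers of the singular values of $W$ sum to the mean of $W(a,b)W(a',b)W(a',b')W(a,b')$. Fix $a,b$ and apply \eqref{eq:sparse} to
\[
f_{a'}=N\pi(a')W(a',b),\qquad f_{b'}=N\pi(b')W(a,b'),
\]
which has $|f|\le2000pN$. Averaging over $a,b$ bounds the sum by $O(py(p/N+p^2/k))$. So the number $R$ of singular values above $\eps p/16$ is $O\big(\frac{y}{\eps^4p}(\frac1{pN}+\frac1k)\big)$.

The operator $W$ has norm at most $1000p$, and $\|g/\pi(g)\|\le\eps^{-1/2}$. Thus $Wg/\pi(g)$ lies within $p\sqrt\eps/16$ of a fixed $R$-dimensional ball of radius $1000p/\sqrt\eps$. Take a $(p\sqrt\eps/16)$-net of this ball with at most $(C/\eps)^R$ points. Let $\cH$ consist of the sets $\{a:F(a)<5p/8\}$ for $F$ in the net.

Given $g$, choose $F$ with $\|F-Wg/\pi(g)\|\le p\sqrt\eps/8$. The two functions differ by at most $p/8$ outside a set of measure at most $\eps$. Outside that set, the corresponding $H$ contains $\Low_{1/2}(g)$ and is contained in $\Low_{3/4}(g)$. Now apply \eqref{eq:low}.
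\end{proof}

\subsection{Large task sets}

\begin{lemma}\label{lem:count}
Suppose that $G$ has an $(N,p,\eta)$-mixer with $N\ge2000k$ and $\eta\le1/20$. Then
\[
\alpha_G(\le k)\lesssim\frac{\eta}{\sqrt{pk}}+\frac{\ln^2(1/\eta)}{pk}.
\]
If the family of Lemma~\ref{lem:net} for $\eps=\eta^{10}$ satisfies $\ln|\cH|\le1/p$, then $\ln^2(1/\eta)$ may be replaced by $\ln(1/\eta)$.
\end{lemma}

\begin{proof}
The mean $\overline W$ of $W$ is at least $p/2$; in particular $p\le2$. So $w_{ab}=k\pi(a)\pi(b)W(a,b)/\overline W$ is a fractional matching of total weight $k$. Let $S=(a_1,\dots,a_s)$ and $T=(b_1,\dots,b_s)$ consist of independent samples from $\pi$, and put
\[
X=\E\prod_{i,j}\big(1-W(a_i,b_j)/2\big).
\]
The product is at least $2^{-s}$ when $S$ and $T$ list the vertices of an induced matching. Therefore
\[
I_s(w)\le\frac{(4k/p)^sX}{s!^2}\le\left(\frac{4e^2k}{ps^2}\right)^sX .
\]
By Lemma~\ref{lem:sample}, it suffices to prove that $X\le(C\eta^2)^s$ whenever $ps\ge4\ln^2(1/\eta)$ and, under the extra hypothesis, whenever $ps\ge40\ln(1/\eta)$. Write $g_S(b)=\prod_i(1-W(a_i,b)/2)$ and $u(S)=\pi(g_S)$, so that $X=\E\,u(S)^s$.

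\emph{The first bound.} Appending a vertex $a$ to $S$ never increases $u$. It multiplies $u$ by at most $1-p/4$ unless $a\in\Low_{1/2}(g_S)$, and this set has measure at most $4\eta^2/u(S)$. So $X_{i,j}=\E\,u(a_1,\dots,a_i)^j$ satisfies $X_{0,j}=1$ and
\[
X_{i,j}\le e^{-pj/4}X_{i-1,j}+4\eta^2X_{i-1,j-1}\qquad(i,j\ge1).
\]
Expand $X_{s,s}$ by this rule. In a term that uses the first summand $t$ times, $j$ never falls below $t$. Since $-pt^2/4+2t\ln(1/\eta)\le4\ln^2(1/\eta)/p\le s$, we get
\[
X\le\sum_t\binom st e^{-pt^2/4}(4\eta^2)^{s-t}\le(8e\eta^2)^s .
\]

\emph{The second bound.} Here $|\cH|\le e^s$, and we may assume $X\ge(100\eta^2)^s$. Let $Q$ be the distribution of $(S,T)$ with density $X^{-1}\prod_{i,j}(1-W(a_i,b_j)/2)$. Define $f_T(a)=\prod_j(1-W(a,b_j)/2)$ and $v(T)=\pi(f_T)$. Under $Q$ the sequence $S$ has density $u(S)^s/X$, so $Q[u(S)<\eta^2]\le0.01$. Likewise $Q[v(T)<\eta^2]\le0.01$.

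Fix $S$ with $u(S)\ge\eta^2$, and let $H_S\in\cH$ correspond to $g_S$. Given $S$, the $b_j$ are independent with density $g_S/u(S)$. So for $a\notin\Low_{1/2}(g_S)$, the conditional mean of $f_T(a)$ is at most $e^{-ps/4}\le\eps$. The conditional mean of $\pi(f_T\one_{A\setminus H_S})$ is therefore at most $2\eps$. By Markov's inequality, with $Q$-probability at least $0.88$ the set $H=H_S$ is defined and satisfies
\begin{equation}\label{eq:most}
\pi(f_T\one_{A\setminus H})/v(T)\le20\eps/\eta^2\le\eta^7 .
\end{equation}

Now condition on $T$ instead. The $a_i$ are then independent with density $f_T/v(T)$. Put $t=s/\ln(1/\eta)$. The probability that some $H\in\cH$ satisfies \eqref{eq:most} and misses at least $t$ of the $a_i$ is at most $|\cH|2^s\eta^{7t}\le0.01$.

Consequently, with $Q$-probability at least $1/2$, some $H\in\cH$ has $\pi(H)u(S)\le17\eta^2$ and contains at least $s-t$ of the $a_i$. This event depends only on $S$. Writing $\lambda_H=\max(\pi(H),\eta^2)$, we obtain
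\[
\frac X2\le\sum_{H\in\cH}\left(\frac{17\eta^2}{\lambda_H}\right)^s2^s\lambda_H^{s-t}\le e^s(34\eta^2)^s\eta^{-2t}=(34e^3\eta^2)^s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece}: part 1, and part 2 for $x\ge L$]
Here $x\ge1$, so $y\lesssim xL^4$. Let $\ell_i=2^{-i}\ln(2n/k)$ and $\kappa_i=ke^{\ell_i}$. Take the first $i\ge0$ with $q(\kappa_{i+1})\le2^8q(\kappa_i)$. By \eqref{eq:q} it exists and satisfies $2^{8i}\le24y/x$, so $2^i\lesssim\sqrt L$. Also $q(\kappa_i)\ge2^{8i}x/(8k)$. Since $L$ is large, Lemma~\ref{lem:mixer} applies with $\kappa=\kappa_i$ and $\ell=\ell_{i+1}$. After decreasing $p$, we get a mixer with
\[
N\ge ke^{c\sqrt L},\qquad p=\frac{4^ix}{640k},\qquad\eta\asymp\frac{2^i}{L}.
\]
In particular, $\eta\le1/20$ and $\eta/\sqrt{pk}\lesssim1/(L\sqrt x)$.

For part 1, replace $\eta$ by $\max(\eta,1/(20\sqrt x))$ and use the first bound of Lemma~\ref{lem:count}. If $x\ge L^3$, part 2 follows from part 1. If $L\le x\le L^3$, then $y\lesssim L^6$ and $k\ge d=xe^{L-1}$. With the original $\eta$ we therefore have $p\ln|\cH|\le CL^{56}e^{-c\sqrt L}\le1$. So the second bound of Lemma~\ref{lem:count} applies, and $\ln(1/\eta)\lesssim\ln x$.
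\end{proof}

\subsection{Small task sets}

When $x<L$, a matching sampled as above may have too few conflicts. We sample the inputs first, and then favor outputs that have about $D$ neighbors among them.

\begin{proof}[Proof of Proposition~\ref{prop:piece}: part 2 for $x<L$]
We will fix a small absolute constant $c_1\le1/2000$. The claim is trivial for bounded $D$, so assume that $D$ is large in terms of $c_1$. Then
\[
D\asymp L/\ln(2+L/x),\qquad x\ge e^{-L/100},\qquad k\ge d=xe^{L-1}\ge e^{0.98L}.
\]
By \eqref{eq:q}, we can apply Lemma~\ref{lem:mixer} with $\kappa=2n$, $\ell=\frac12\ln(2n/k)$ and $K=24y/x$. It gives $\eta\lesssim(\ln L+\ln(2+L/x))/L\lesssim\ln D/D$. After adjusting the parameters, we have a mixer with
\[
N\ge cke^{L/2},\qquad p=c_1x/k,\qquad\eta=D^{-0.9}.
\]
Note that $pN\ge e^{0.48L}$. Apply Lemma~\ref{lem:net} with the sides exchanged and $\eps=e^{-L/20}$. It gives a family $\cH$ of subsets of $B$ with $\ln|\cH|\le ke^{-L/5}$.

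\medskip\noindent\emph{Step 1: reweighting the outputs.} Put $\beta=D/x\ge1$ and $\Gamma=e^{L/100}$, so that $\beta p=c_1D/k$. Sample $a_1,\dots,a_k$ independently from $\pi$. For $J\subseteq[k]$ define
\[
g_J(b)=\big(1+\beta W^*\one(b)\big)^{-k}\prod_{i\in J}\big(1+\beta W(a_i,b)\big),\qquad Z_J=\pi(g_J).
\]
Let $g=g_{[k]}$. Then $g_J\le g$, and $\E g(b)=1$ for every $b$.

Let $t=1/\ln(1+\beta)$. By convexity, $\E(1+\beta W(a_i,b))^{1+t}\le1+e(1+\beta)W^*\one(b)\le1+6000\beta p$. Also $t\ln\Gamma\ge cD$, with $c$ independent of $c_1$. So if $c_1$ is small enough,
\[
\E\big[g(b)\one_{g(b)>\Gamma}\big]\le\Gamma^{-t}\,\E g(b)^{1+t}\le e^{-cD+6000c_1D}\le D^{-10}.
\]
Let $\cG$ be the event that
\[
\pi(g\one_{g>\Gamma})\le D^{-3}\quad\text{and}\quad\big|\pi(\min(g,\Gamma)\one_H)-\pi(H)\big|\le D^{-3}\ \text{ for all }H\in\cH\cup\{B\}.
\]
The first condition fails with probability at most $D^{-7}$. Inserting or removing one factor $1+\beta W(a_i,\cdot)$ changes $\pi(\min(g,\Gamma)\one_H)$ by at most $1000\Gamma\beta p\le\Gamma D/(2k)$. By Lemma~\ref{lem:McD}, the second condition fails for a given $H$ with probability at most $2\exp(-k/(2\Gamma^2D^8))$. Hence $\Pr[\cG]\ge0.99$. On $\cG$ we have $Z_{[k]}\le2$.

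\medskip\noindent\emph{Step 2: mixing survives.} We claim that on $\cG$,
\begin{equation}\label{eq:survive}
0\le g'\le g\ \text{ and }\ \pi(g')\ge u\ge D^{-2}\quad\Longrightarrow\quad\pi(\Low_{1/4}(g'))\le68\eta^2/u .
\end{equation}
Let $F$ be the indicator of $\Low_{1/4}(g')$. Since $u\le2$, we may assume $\pi(F)\ge\eps$. We have $\pi(g'\cdot W^*F)<p\,\pi(F)\pi(g')/4$, so at least half of the mass of $g'$ lies in $\Low_{1/2}(F)$. If $H\in\cH$ corresponds to $F$, then
\[
u/2\le\pi(g\one_{\Low_{1/2}(F)})\le\pi(H)+2D^{-3}+\Gamma\eps\le17\eta^2/\pi(F)+u/4 .
\]
This proves \eqref{eq:survive}.

\medskip\noindent\emph{Step 3: a fractional matching.} Let $g'_i$ equal $g_{[k]\setminus\{i\}}$ where this function is at most $\Gamma$, and $0$ elsewhere. It does not depend on $a_i$. On $\cG$ we have $\pi(g'_i)\ge1-2D^{-3}-\Gamma D/k\ge1/2$. Call $i$ \emph{good} if $a_i\notin\Low_{1/4}(g'_i)$ and $a_i\ne a_j$ for all $j\ne i$. By \eqref{eq:survive}, the probability that $\cG$ holds and $i$ is not good is at most $136\eta^2+k/N$. So with probability at least $0.9$, the event $\cG$ holds and at least $k/2$ indices are good.

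On $\cG$, define for each good $i$
\[
w_{a_ib}=\frac{\pi(b)g'_i(b)W(a_i,b)}{Wg'_i(a_i)},
\]
and give all other edges weight $0$. The weights at $a_i$ sum to $1$, and the denominator is at least $p/8$. If $b$ receives positive weight, then $g(b)\le(1+\beta)\Gamma$, and so
\[
2^{\sum_jW(a_j,b)}\le\prod_j\big(1+\beta W(a_j,b)\big)\le e^D(1+\beta)\Gamma .
\]
Thus $\sum_jW(a_j,b)\lesssim L$, and the weight at $b$ is at most $C\Gamma L/(pN)\le1$. So $w$ is a fractional matching. It also satisfies
\begin{equation}\label{eq:w}
w_{a_ib}\le8\pi(b)g(b)/(\beta p).
\end{equation}

\noindent\emph{Step 4: counting induced matchings.} Let $s$ be the least multiple of $10$ with $\beta ps\ge240\ln D$. Then $s/k\lesssim\ln D/D$, and in particular $s\le k$. For an $s$-set $J\subseteq[k]$, let $P_J$ be the set of $b$ adjacent to $a_i$ for exactly one $i\in J$. In an induced matching on $\{a_i:i\in J\}$, each $a_i$ is matched into its own part of $P_J$. By \eqref{eq:w} and the AM--GM inequality,
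\[
I_s(w)\le\sum_J\left(\frac{8\pi(g\one_{P_J})}{\beta ps}\right)^s .
\]
Split $J$ into ten equal parts, and let $J_1,\dots,J_{10}$ be their complements in $J$. Every $b\in P_J$ has no neighbor indexed by $J_j$ for some $j$, so $\pi(g\one_{P_J})\le\sum_jZ_{[k]\setminus J_j}$. Put $Z_*=Z_{[k-0.9s]}$. By convexity, and since $\cG$ is symmetric in the $a_i$,
\begin{equation}\label{eq:Is}
\E[\one_\cG I_s(w)]\le\left(\frac{80ek}{\beta ps^2}\right)^s\E[\one_\cG Z_*^s]\le(CD)^s\,\E[\one_\cG Z_*^s].
\end{equation}

Suppose that $\cG$ holds and $Z_*\ge u\ge D^{-2}$. Expose the last $0.9s$ samples in order. We have $Z_{[i]}=Z_{[i-1]}+\beta Wg_{[i-1]}(a_i)$, which is at least $e^{\beta p/8}Z_{[i-1]}$ unless $a_i\in\Low_{1/4}(g_{[i-1]})$. If this growth occurred $0.1s$ times, we would get $Z_{[k]}\ge D^3u>2$. So, by \eqref{eq:survive}, at least $0.8s$ of these samples fall into sets of measure at most $68\eta^2/u$, each determined by the earlier samples. Hence
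\[
\Pr[\cG\text{ and }Z_*\ge u]\le2^s(68\eta^2/u)^{0.8s}.
\]
Summing over dyadic $u\in[D^{-2},1]$ gives
\[
\E[\one_\cG Z_*^s]\le(2D^{-2})^s+(C\eta^{1.6})^s\le(CD^{-1.44})^s .
\]
So \eqref{eq:Is} is at most $0.1$. Some outcome therefore has $I_s(w)\le1$ and total weight in $[k/2,k]$. Lemma~\ref{lem:sample} gives $\alpha_G(\le k)\le64s/k\lesssim\ln D/D$.
\end{proof}

\section{Constructions of optimal multitaskers}

\subsection{The hypercube and networks of larger depth}

\begin{lemma}\label{lem:cube}
For each $p\in(0,1]$ there is a random set of edges of $Q_d$ with the following properties. Each edge is selected with probability $p/4$. Any two disjoint edges that are joined by an edge are both selected with probability at most $p^3/4$.
\end{lemma}

\begin{proof}
Put each coordinate in a set $I$ independently with probability $p$, and choose independent uniform bits $\delta_1,\delta_2$. Write each edge as $\{a,a+e_i\}$, where $a\in\mathbb F_2^d$ has even weight. Select it if
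\[
i\in I,\qquad a_i=\delta_1,\qquad\sum_{j\notin I}a_j=\delta_2 .
\]
Suppose that disjoint edges $\{a,a+e_i\}$ and $\{a',a'+e_j\}$ are both selected, where $a'=a+e_i+e_l$. Disjointness gives $l\ne i,j$. Then $a'_i\ne a_i$, so the second condition gives $j\ne i$. The third condition gives $l\in I$. Thus three distinct coordinates lie in $I$, and both bits are determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $A,B$ be the sides of $Q_d$. Take as layers $V_i=B^{i-1}\times A^{r-i}$ for $1\le i\le r$. An edge from $V_i$ to $V_{i+1}$ changes entry $i$ along an edge of $Q_d$ and fixes the other entries. So the graph between these layers is a disjoint union of cubes, indexed by the other entries.

Apply Lemma~\ref{lem:cube} independently in every cube, with $p=(2d)^{-1/r}$. Given $k$ disjoint paths, keep those whose edges are all selected. Each is kept with probability $\lambda=(p/4)^{r-1}$.

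Suppose that two of the paths are joined by an edge between $V_i$ and $V_{i+1}$. Their $i$th edges are then disjoint edges of one cube, so the paths differ in entry $i$ in every layer. For $j\ne i$, their $j$th edges therefore lie in different cubes. So both paths are kept with probability at most $(p^3/4)(p/4)^{2r-4}=4^{2-r}p^r\lambda$.

There are at most $(r-1)dk$ joining edges, so in expectation at most $\lambda k/2$ of them join two kept paths. Discard one path for each such edge. What remains is an induced family of expected size at least $\lambda k/2\ge4^{-r}d^{-1+1/r}k$.
\end{proof}

\subsection{Random regular graphs}

The next two constructions are unions of $d$ independent random perfect matchings. In both, for suitable weights $\omega_{ab}$, each matching contains any given set $I$ of pairs with probability at most $\prod_{ab\in I}e^2\omega_{ab}$. Let $\omega(S,T)$ be the total weight between $S\subseteq A$ and $T\subseteq B$. A union bound gives, for every integer $j\ge1$,
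\begin{equation}\label{eq:tail}
\Pr[\ed(S\cup T)\ge j]\le\frac{(e^2d\,\omega(S,T))^j}{j!}\le\left(\frac{e^3d\,\omega(S,T)}{j}\right)^j .
\end{equation}
There are at most $e^{2Lk}$ pairs $(S,T)$ with $|S|,|T|\le k$, and $e^{-Lk}\le1/n$.

\begin{proposition}\label{prop:random}
For $n\ge n_0(d)$ and $1\le k\le n$, some $d$-regular $G$ has $\alpha_G(k)\gtrsim\ln D/D$.
\end{proposition}

\begin{proof}
Use uniform perfect matchings, for which we can take $\omega_{ab}=1/n$. Their union is simple with probability tending to $e^{-\binom d2}$ as $n\to\infty$~\cite{EK}. The expected number of cycles of length at most $6$ is $O_d(1)$.

With $t=L/x$ we have $D/x\ge1+t/\ln(2+t)\gtrsim\sqrt{2+t}$. So for large $C$ and $j=\lceil CDk\rceil$, the bound \eqref{eq:tail} is at most $(2+t)^{-CDk/2}\le e^{-3Lk}$. Hence there is a simple $d$-regular $G$ with at most $\sqrt n$ short cycles, in which any two $k$-sets span at most $CDk$ edges.

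Let $M$ be a matching of size $k$. Form a graph on $M$ by joining tasks that interfere. It has average degree $O(D)$, and its independent sets are the induced matchings in $M$. If $k\le n/d^2$, then $D\lesssim1$ and Tur\'an's bound suffices. Otherwise, discard the at most $6\sqrt n\le k/2$ tasks that touch a short cycle. This destroys every triangle, and Lemma~\ref{lem:AKS} applies.
\end{proof}

\subsection{Random graphs with planted holes}

To do better than a random graph, we plant many sparse pairs of sets of measure about $1/L$. The following hypercontractive inequality ensures that they create no dense pair of $k$-sets.

Let $0<\mu\le1/8$ and $0<\gamma\le\mu^2$. Let $P$ be the distribution of two bits, each of mean $\mu$, with $P(1,1)=\gamma$.

\begin{lemma}\label{lem:hyper}
Let $(\sigma,\tau)\in\{0,1\}^m\times\{0,1\}^m$ have law $P^m$, and let $1/\rho=1-4\mu$. Then $\E f(\sigma)g(\tau)\le\|f\|_\rho\|g\|_\rho$ for all $f,g\ge0$.
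\end{lemma}

\begin{proof}
It suffices to treat $m=1$, since that case can be applied to one coordinate at a time. Normalize so that $\E f=\E g=1$, and write $f(1)=1+u$ and $g(1)=1+v$. Then
\[
\E f(\sigma)g(\tau)=1+uv(\gamma-\mu^2)/(1-\mu)^2 .
\]
If $uv\ge0$, this is at most $1$ and we are done. Otherwise, by symmetry, $-1\le v<0<u$, and it is at most $1+2\mu^2u|v|$.

Put $\varphi(t)=t\ln t-t+1\ge0$. Young's inequality gives
\[
u|v|\le\varphi(1+u)+e^{|v|}-1-|v|\le\varphi(1+u)+v^2\le\varphi(1+u)+2\varphi(1+v).
\]
Jensen's inequality gives $\ln\|f\|_\rho\ge(1-1/\rho)\E[f\ln f]=4\mu\,\E\varphi(f)\ge4\mu^2\varphi(1+u)$, and similarly for $g$. Hence $\|f\|_\rho\|g\|_\rho\ge1+2\mu^2u|v|$.
\end{proof}

\begin{proposition}\label{prop:planted}
If $n\ge n_0(d)$ and $x\ge L^2$, then some $d$-regular $G$ has $\alpha_G(k)\gtrsim1/(L\sqrt x)$.
\end{proposition}

\begin{proof}
Put $\mu=1/(8\lceil L\rceil)$ and $\gamma=\mu/(100\lceil\sqrt x\rceil)\le\mu^2$. Since $k\ge n/d$, these numbers take finitely many values for each $d$.

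Consider the Markov chain $\sigma,\tau,\sigma',\tau'$ in which consecutive terms have law $P^m$. In a given coordinate, all four terms equal $1$ with probability $\gamma^3/\mu^2$. Call a pair of strings \emph{typical} if they have at least $\gamma m/2$ common ones. Call a quadruple \emph{typical} if it has at most $2\gamma^3m/\mu^2$ common ones. By the law of large numbers, we can fix $m$ so that $(\sigma,\tau)$ and $(\sigma,\tau,\sigma',\tau')$ are each atypical with probability at most $\delta=10^{-6}d^{-4}$.

\emph{The random graph.} Choose $n'\le n-d$ with $n-n'=O_d(1)$ so that all the numbers $n_{\sigma\tau}=n'P^m(\sigma,\tau)$ are integers. Label $n'$ vertices on each side by strings, in the proportions given by the marginals of $P^m$. Let $A_\sigma$ and $B_\tau$ be the label classes. To generate a perfect matching, partition every class uniformly into parts of sizes $n_{\sigma\tau}$, and match corresponding parts uniformly. For $a\in A_\sigma$ and $b\in B_\tau$ put $\omega_{ab}=n_{\sigma\tau}/(|A_\sigma||B_\tau|)$.

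Let $I$ be a set of disjoint pairs, with $j_{\sigma\tau}$ pairs of type $(\sigma,\tau)$, covering $j_\sigma$ vertices of $A_\sigma$ and $j'_\tau$ vertices of $B_\tau$. In terms of falling factorials, the matching contains $I$ with probability
\[
\frac{\prod_{\sigma,\tau}(n_{\sigma\tau})_{j_{\sigma\tau}}}{\prod_\sigma(|A_\sigma|)_{j_\sigma}\prod_\tau(|B_\tau|)_{j'_\tau}}\le\prod_{ab\in I}e^2\omega_{ab},
\]
because $(N)_j\ge(N/e)^j$ for $j\le N$. Take the union of $d$ independent such matchings.

Let $|S|,|T|\le k$. Apply Lemma~\ref{lem:hyper} to the densities of $S$ and $T$ in the label classes. It gives
\[
\omega(S,T)\le n'(k/n')^{2-8\mu}\le e^2k^2/n .
\]
By \eqref{eq:tail} and $x\ge L$, with probability at least $1-1/n$ all such pairs span at most $e^6xk$ edges. The expected numbers of atypical edges and of atypical three-edge paths are at most $e^2dn\delta$ and $e^6d^3n\delta$. The expected number of repeated edges is $O_d(1)$, since $\omega_{ab}=O_d(1/n)$. Fix an outcome that has the edge bound, has at most $n/(4d)$ vertices on atypical edges or paths, and has $O_d(1)$ repeated edges.

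\emph{Repairs.} While some edge $ab$ is repeated, choose an edge $a'b'$ with $a'\not\sim b$ and $b'\not\sim a$; one exists as $n'>2d$. Replace $a'b'$ and one copy of $ab$ by $ab'$ and $a'b$. Then add any $d$-regular bipartite graph with $n-n'$ new vertices on each side. The result $G$ is simple and $d$-regular. Call a vertex \emph{spoiled} if it is new, was involved in a replacement, or lay on an atypical edge or path. There are at most $k/2$ spoiled vertices.

\emph{The capacity.} A matching $M$ of size $k$ has at least $k/2$ edges with no spoiled endpoint. Choose a uniform coordinate in $[m]$, and keep those of these edges whose two labels both have a $1$ there. In expectation we keep at least $\gamma k/4$ edges. An edge joining two unspoiled edges of $M$ is the middle of a typical path. So the expected number of edges joining two kept edges is at most $e^6xk\cdot2\gamma^3/\mu^2\le\gamma k/8$. Discarding one kept edge for each of them shows that $\ind(M)\ge\gamma k/8$.
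\end{proof}

\paragraph{Completing the proof of Theorem~\ref{thm:main}.} Only the lower bound remains. If $x<L^2$, then $D\lesssim L^2$, so $1/(L\sqrt D)\lesssim1/D$ and Proposition~\ref{prop:random} suffices. If $x\ge L^2$, then $D\asymp x$, and we take the better of the graphs from Propositions~\ref{prop:random} and~\ref{prop:planted}. \qed

\section{Conclusions}

We have found the order of the best multitasking capacity of large regular networks, for task sets of every size. Random networks are optimal up to $k\approx(n/d)(\ln d\,\ln\ln d)^2$. For larger task sets, the optimum is attained by networks with planted holes.

Two questions remain open. First, our constructions need $n$ to be large in terms of $d$. Theorem~\ref{thm:upper} applies to dense graphs as well, but we do not know the optimum there. Second, we have not determined the optimum for irregular graphs. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM}, sharpening~\cite{JS}, showed that average degree $Ct^2\log\log n$ forces a $t$-regular subgraph. Together with Lemma~\ref{lem:ARS}, this gives $\alpha_G(\le n)=O((\log\log n/d)^{1/4})$ for graphs of average degree $d$. We do not know whether the exponent $1/4$ is best possible.

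\end{document}
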